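\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=32mm,outer=32mm,top=28mm,bottom=28mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\def \div {{\rm div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the bifurcation of traveling waves in a Keller-Segel type free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the two-dimensional free boundary model of cell motility studied by Berlyand, Fuhrmann and Rybalko. They proved by Leray-Schauder degree theory that traveling waves bifurcate from radially symmetric steady states, for every cell area and for all but countably many values of the surface tension. We give a short proof of this theorem based on the Implicit Function Theorem. It has two ingredients: (i) an explicit supersolution, which shows that the branch of radial states reaches a simple bifurcation point before it can turn or blow up, and (ii) an integral identity, which gives the bifurcation condition without solving any linearized problem. The traveling waves so obtained form a smooth curve parametrized by the velocity.
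\end{abstract}

\section{Introduction}
\label{sec:intro}

A keratocyte on a flat substrate may stay at rest or crawl with a steady shape and velocity, and it can start to crawl without any external signal. In a PDE model these two regimes are represented by steady states and traveling waves, and the onset of motion by a bifurcation from the former to the latter.

A one-dimensional Keller-Segel type model with this behavior was proposed in \cite{RPT}, and a two-dimensional model was explored numerically in \cite{BLATM}. Berlyand, Fuhrmann and Rybalko \cite{BFR} simplified the latter model and proved that it has traveling waves. Later works \cite{RB,AMM,BKL} obtain traveling waves in related Hele-Shaw type models from the Crandall-Rabinowitz theorem \cite{CR71}. They bifurcate from resting states with constant density. In the model of \cite{BFR} the resting states are non-explicit solutions of a Liouville type equation, and locating the bifurcation point is a substantial part of the problem. We are not aware of a proof for this model other than the original one.

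In the model, the cell occupies a domain $\Omega(t)\subset\R^2$. The myosin density $m$ generates a scalar stress $S$ in the actin gel, which flows with velocity $\nabla S$ and carries the myosin along:
\[
-\Delta S+S=\alpha m,\qquad \partial_t m=\Delta m-\div(m\nabla S)\qquad\text{in }\Omega(t).
\]
On the boundary the stress vanishes and there is no flux of myosin. The boundary moves with normal velocity $\partial_\nu S-\beta\kappa+\lambda$. Here $\nu=(\nu_x,\nu_y)$ is the outward unit normal, $\kappa$ is the curvature (positive for a disk), and the constant $\lambda$ keeps the area fixed. The parameters $\alpha>0$ and $\beta>0$ measure contractility and surface tension. A wave traveling with velocity $\mathbf V=(V,0)$ is a solution of
\begin{gather}
-\Delta S+S=\alpha m\quad\text{in }\Omega,\qquad S=0\quad\text{on }\partial\Omega,\label{tw1}\\
-\Delta m+\div((\nabla S-\mathbf V)m)=0\quad\text{in }\Omega,\qquad
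\partial_\nu m=((\nabla S-\mathbf V)\cdot\nu)\,m\quad\text{on }\partial\Omega,\label{tw2}\\
V\nu_x=\partial_\nu S-\beta\kappa+\lambda\quad\text{on }\partial\Omega.\label{tw3}
\end{gather}

We prove the main result of \cite{BFR} (Theorem 1.1 there) in the following form.

\begin{thm}\label{thm:main}
For every $R>0$ there is an at most countable set $\mathcal E\subset(0,\infty)$ with the following property. For all $\alpha>0$ and $\beta\in(0,\infty)\setminus\mathcal E$ there are $V_0>0$ and a family $(\Omega_V,S_V,m_V,\lambda_V)$, $|V|<V_0$, of classical solutions of \eqref{tw1}--\eqref{tw3} with velocity $(V,0)$, such that $m_V>0$ and $|\Omega_V|=\pi R^2$. The family depends smoothly on $V$, and at $V=0$ it is a radially symmetric steady state in the disk of radius $R$.
\end{thm}

Smooth dependence is understood in $C^{2,\gamma}$, $0<\gamma<1$, after pulling back to the disk (see Section \ref{sec:aux}). The smoothness of the branch is additional to \cite{BFR}. So is the exact area constraint, which is imposed there in linearized form.

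As in \cite{BFR}, we take $m=\alpha^{-1}\Lambda e^{S-xV}$ with a constant $\Lambda>0$. Then $\nabla m=(\nabla S-\mathbf V)m$, so \eqref{tw2} holds. It remains to solve
\begin{equation}\label{liouville}
-\Delta S+S=\Lambda e^{S-xV}\quad\text{in }\Omega,\qquad S=0\quad\text{on }\partial\Omega,
\end{equation}
together with \eqref{tw3}. The parameter $\alpha$ plays no further role.

The proof in \cite{BFR} builds a global continuum of radial solutions, using the Brezis-Merle estimates \cite{BM}, and follows an analytic curve in it through possible turning points. It finds the bifurcation point by Suzuki's eigenvalue bound \cite{Suz} for $R\le4$ and by a computation with Bessel functions for $R\ge4$. It then recasts the free boundary problem as a fixed point problem, computes the spectrum of the linearization by Fourier analysis, and detects a jump of the Leray-Schauder index.

We replace these steps by two observations. First, if $\Phi$ is a radial solution of \eqref{liouville} with $V=0$, then
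\[
2+r\Phi'-\frac{2\Phi}{e\Lambda}
\]
is a supersolution of the linearized equation. Up to the bifurcation point, this one function excludes both turning points and blow-up, for every $R$. Second, we let the velocity $W$ of the boundary differ from the velocity $V$ in \eqref{liouville}. The relaxed problem is solved by the Implicit Function Theorem, and one integration by parts gives $W$ to first order in $V$. What is left is the scalar equation $W/V=1$.

Several ideas are borrowed. The bifurcation condition, its Pohozhaev form, and the solution of \eqref{liouville} in perturbed disks are from \cite{BFR}. The monotonicity of that condition along minimal solutions is used in \cite[Appendix A]{BFR}. There the bifurcation point is assumed to lie on the minimal branch, which that paper verifies for $R\ge4$. Continuation of solutions with positive first eigenvalue is classical \cite{KK,CR75}, as are test functions built from $r\Phi'$ (see \cite{Kor}). Solving a boundary condition modulo translations is standard for overdetermined problems \cite{PS}, a related force balance appears in \cite{AMM}, and division by $V$ is the device of \cite{CR71}.

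No result of these papers is used below. Besides the Implicit Function Theorem, we need only the maximum principle, the Hopf Lemma, the $W^{2,s}$ and Schauder estimates \cite{GT}, and the Riesz-Schauder theorem: the spectrum of a compact operator is bounded, and its nonzero points are isolated eigenvalues.

Section \ref{sec:steady} constructs the radial steady states and finds the bifurcation point. Section \ref{sec:aux} solves the relaxed problem. Section \ref{sec:bif} completes the proof of Theorem \ref{thm:main}.

\section{Family of radially symmetric steady states}
\label{sec:steady}

Fix $R>0$ and $\gamma\in(0,1)$. Let $B$ be the disk of radius $R$ centered at the origin, and let $C_0^{2,\gamma}(\overline B)$ consist of the functions in $C^{2,\gamma}(\overline B)$ that vanish on $\partial B$. A radial solution $S=\Phi(r)$ of \eqref{liouville} with $V=0$ and $\Omega=B$ satisfies \eqref{tw3} with $\lambda=\beta/R-\Phi'(R)$, so it is a steady state. We write $\Phi=\Lambda U$ and study radial solutions of
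\begin{equation}\label{radial}
-\Delta U+U=e^{\Lambda U}\quad\text{in }B,\qquad U=0\quad\text{on }\partial B,\qquad \Lambda\ge0 .
\end{equation}
They are smooth in $\overline B$ and positive in $B$. To each solution we associate
\begin{equation}\label{defs}
L=-\Delta+1-\Lambda e^{\Phi},\qquad p=-R\Phi'(R),\qquad G=\int_0^R\bigl(U+e^{\Lambda U}-2\bigr)\,r\,dr,
\end{equation}
and the first Dirichlet eigenvalue $\sigma_1$ of $L$ in $B$. By the Hopf Lemma, $p>0$ when $\Lambda>0$. If $0$ is not a Dirichlet eigenvalue of $L$, then $L:C_0^{2,\gamma}(\overline B)\to C^{0,\gamma}(\overline B)$ is an isomorphism. It remains one on radial functions, and on functions even in $y$, because it commutes with rotations and reflections.

The bifurcation condition will turn out to be $G=0$. The following theorem provides a simple root.

\begin{thm}\label{thm:radial}
There are $0<\Lambda_*<\overline\Lambda$ and a smooth curve $[0,\overline\Lambda)\ni\Lambda\mapsto U_\Lambda\in C_0^{2,\gamma}(\overline B)$ of radial solutions of \eqref{radial} with $\sigma_1>0$, along which $G(\Lambda_*)=0$ and $G'(\Lambda_*)>0$.
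\end{thm}

We begin with an identity and a lemma. Integrate the equation $-(r\Phi')'=r(\Lambda e^\Phi-\Phi)$ over $(0,R)$, first as it stands and then after multiplication by $r\Phi'$. This gives
\[
p=\int_0^R(\Lambda e^\Phi-\Phi)\,r\,dr,\qquad
\frac{p^2}{2}=\int_0^R\bigl(2\Lambda(e^\Phi-1)-\Phi^2\bigr)\,r\,dr .
\]
Consequently,
\begin{equation}\label{pohozhaev}
p+\Lambda G=2\Lambda\int_0^R(e^\Phi-1)\,r\,dr\ \ge\ \frac{p^2}{2}.
\end{equation}

\begin{lem}\label{lem:barrier}
Let $U$ be a radial solution of \eqref{radial} with $G\le0$. Then $\sigma_1\ne0$. If $\sigma_1>0$, then $U\le e$.
\end{lem}

\begin{proof}
By \eqref{pohozhaev} we have $p\le2$. Therefore the function
\[
v=2+r\Phi'-\frac2e\,U
\]
satisfies $v=2-p\ge0$ on $\partial B$. Using $\Delta(r\Phi')=r(\Delta\Phi)'+2\Delta\Phi$ and \eqref{radial}, we find
\[
L(r\Phi')=2\Lambda e^\Phi-2\Phi,\qquad L(2)=2-2\Lambda e^\Phi,\qquad LU=(1-\Phi)e^\Phi .
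\]
Hence
\begin{equation}\label{key}
Lv=2\,(1-\Phi)\bigl(1-e^{\Phi-1}\bigr)\ge0,
\end{equation}
since the two factors have the same sign. The inequality is strict near $\partial B$.

Suppose that $\sigma_1=0$, and let $w>0$ be the first eigenfunction. Green's formula gives the contradiction
\[
0<\int_B w\,Lv\,dxdy=\int_{\partial B}v\,\partial_\nu w\,ds\le0 .
\]
If $\sigma_1>0$, testing \eqref{key} with $v_-=\max(-v,0)\in H_0^1(B)$ gives $\sigma_1\int_Bv_-^2\,dxdy\le0$, so $v\ge0$. At a maximum point of $U$ we have $\Phi'=0$, and there $v\ge0$ reads $U\le e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
For $\Lambda=0$ problem \eqref{radial} is linear. Its solution is radial and satisfies $U<1$ by the maximum principle. Thus $G(0)<0$, and clearly $\sigma_1>0$. The Implicit Function Theorem continues this solution to a smooth curve of radial solutions with $\sigma_1>0$, defined on a maximal interval $[0,\overline\Lambda)$. If $\mu$ is the first Dirichlet eigenvalue of $-\Delta$ in $B$, then $0<\sigma_1\le\mu+1-\Lambda$, so $\overline\Lambda<\infty$.

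Differentiating \eqref{radial} gives $L\,\partial_\Lambda U=Ue^{\Lambda U}\ge0$. Since $\sigma_1>0$, it follows as in the lemma that $\partial_\Lambda U\ge0$. Therefore
\[
G'(\Lambda)=\int_0^R\bigl(\partial_\Lambda U+(U+\Lambda\,\partial_\Lambda U)e^{\Lambda U}\bigr)\,r\,dr>0 .
\]

It remains to show that $G$ vanishes somewhere. If not, then $G<0$ on $[0,\overline\Lambda)$, and $0\le U_\Lambda\le e$ by Lemma \ref{lem:barrier}. By monotonicity and elliptic estimates, $U_\Lambda$ converges in $C^{2,\gamma}(\overline B)$, as $\Lambda\to\overline\Lambda$, to a radial solution with $G\le0$ and $\sigma_1\ge0$. By Lemma \ref{lem:barrier} this solution has $\sigma_1>0$. The Implicit Function Theorem then extends the curve beyond $\overline\Lambda$, contrary to maximality.
\end{proof}

\section{Existence of solutions of the relaxed problem}
\label{sec:aux}

Let $\Phi_\Lambda=\Lambda U_\Lambda$ and $\Phi_*=\Phi_{\Lambda_*}$. In this section we use only that $\Lambda_*>0$ and that $L$ is invertible at $(\Lambda_*,\Phi_*)$. We replace \eqref{tw3} by
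\begin{equation}\label{relaxed}
W\nu_x=\partial_\nu S-\beta\kappa+\lambda\quad\text{on }\partial\Omega,
\end{equation}
where $W\in\R$ is a new unknown.

All functions from now on are even in $y$, that is, even in the polar angle $\varphi$. Let $Y$ be the space of even functions in $C^{0,\gamma}(\mathbb S^1)$, and let $X$ be the space of even functions in $C^{2,\gamma}(\mathbb S^1)$ that are orthogonal to $1$ and $\cos\varphi$. For small $\rho\in X$ put
\[
\Omega_\rho=\bigl\{r^2<R^2+2R\rho(\varphi)\bigr\},\qquad
T_\rho(x,y)=\sqrt{1+2\chi(r)\rho(\varphi)/R}\;(x,y),
\]
where $\chi$ is smooth, vanishes near $r=0$, and $\chi(R)=1$. Then $T_\rho$ is a $C^{2,\gamma}$ diffeomorphism of $\overline B$ onto $\overline\Omega_\rho$. Since $\rho$ has zero mean, $|\Omega_\rho|=\pi R^2$. We regard functions on $\partial\Omega_\rho$ as functions of $\varphi$.

\begin{prop}\label{prop:relaxed}
There is an at most countable set $\mathcal E\subset(0,\infty)$ such that for $\beta\in(0,\infty)\setminus\mathcal E$ and all $(\Lambda,V)$ near $(\Lambda_*,0)$, problem \eqref{liouville}, \eqref{relaxed} has a solution in a domain $\Omega=\Omega_\rho$. The map
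\[
(\Lambda,V)\mapsto(S\circ T_\rho,\rho,\lambda,W)\in C_0^{2,\gamma}(\overline B)\times X\times\R^2
\]
is smooth, and for $V=0$ we have $S=\Phi_\Lambda$, $\rho=0$ and $W=0$.
\end{prop}

\begin{proof}
We first solve the Dirichlet problem \eqref{liouville} in a given domain $\Omega_\rho$. In terms of $\tilde S=S\circ T_\rho$ and $\nabla_\rho=(DT_\rho)^{-\top}\nabla$ it reads
\[
-\nabla_\rho\cdot\nabla_\rho\tilde S+\tilde S-\Lambda\exp\bigl(\tilde S-\mathbf V\cdot T_\rho\bigr)=0 .
\]
H\"older spaces are Banach algebras, so the left hand side is a smooth map of $(\tilde S,\Lambda,V,\rho)\in C_0^{2,\gamma}(\overline B)\times\R^2\times X$ into $C^{0,\gamma}(\overline B)$ for small $\rho$. Its derivative in $\tilde S$ at $(\Phi_*,\Lambda_*,0,0)$ is the isomorphism $L$. The Implicit Function Theorem gives a smooth solution $\tilde S(\Lambda,V,\rho)$, and $\tilde S(\Lambda,0,0)=\Phi_\Lambda$ by local uniqueness. In particular,
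\[
q(\Lambda,V,\rho):=\partial_\nu S\in C^{1,\gamma}(\mathbb S^1)
\]
depends smoothly on its arguments. Its derivative $K=\partial_\rho q(\Lambda_*,0,0)$ does not involve $\beta$. It takes values in $C^{1,\gamma}(\mathbb S^1)$, so it is compact as an operator from $X$ to $Y$.

Condition \eqref{relaxed} now becomes
\[
F(\rho,\lambda,W;\Lambda,V):=q(\Lambda,V,\rho)-\beta\kappa(\rho)+\lambda-W\nu_x(\rho)=0,
\]
where $F$ is a smooth map into $Y$. For $V=0$ it has the solution $(\rho,\lambda,W)=(0,\beta/R-\Phi_\Lambda'(R),0)$. The formula for curvature in polar coordinates gives $\kappa(\rho)=1/R-(\rho''+\rho)/R^2+O(\|\rho\|_X^2)$. Hence the derivative of $F$ in $(\rho,\lambda,W)$ at this solution, for $\Lambda=\Lambda_*$, is
\begin{equation}\label{lin}
(\rho,\lambda,W)\mapsto\beta f+K\rho,\qquad\text{where}\quad f=\frac{\rho''+\rho}{R^2}+\frac{\lambda-W\cos\varphi}{\beta}.
\end{equation}
The operator $\rho\mapsto\rho''+\rho$ maps $X$ isomorphically onto the functions in $Y$ orthogonal to $1$ and $\cos\varphi$. Therefore $(\rho,\lambda,W)\mapsto f$ is an isomorphism of $X\times\R^2$ onto $Y$, and $\rho=Jf$ with a bounded operator $J:Y\to X$ independent of $\beta$. Thus \eqref{lin} is invertible exactly when $\beta I+KJ$ is. Since $KJ$ is compact, the set
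\[
\mathcal E=\{\beta>0\mid -\beta\text{ belongs to the spectrum of }KJ\}
\]
is bounded and can accumulate only at $0$. For $\beta\notin\mathcal E$ the Implicit Function Theorem gives the required solution, and local uniqueness identifies it at $V=0$.
\end{proof}

\section{Bifurcation of traveling waves}
\label{sec:bif}

Fix $\beta\in(0,\infty)\setminus\mathcal E$. The solution from Proposition \ref{prop:relaxed} is a traveling wave precisely when $W(\Lambda,V)=V$.

\begin{lem}\label{lem:balance}
For $\Lambda$ near $\Lambda_*$ we have $\partial_VW(\Lambda,0)=1+\Lambda G(\Lambda)/p(\Lambda)$.
\end{lem}

\begin{proof}
Multiplying \eqref{liouville} by $\partial_xS$ gives
\[
-\div(\partial_xS\,\nabla S)+\tfrac12\,\partial_x\bigl(|\nabla S|^2+S^2\bigr)=\Lambda e^{-xV}\partial_x(e^S-1).
\]
Integrate over $\Omega$. Since $S=0$ and $\nabla S=q\nu$ on $\partial\Omega$, we obtain
\begin{equation}\label{balance}
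-\frac12\int_{\partial\Omega}q^2\nu_x\,ds=V\Lambda\int_\Omega(e^S-1)e^{-xV}dxdy .
\end{equation}
On a closed curve $\int\nu_x\,ds=\int\kappa\nu_x\,ds=0$, because $\nu$ is the rotated unit tangent and $-\kappa\nu$ is the derivative of the unit tangent. So \eqref{relaxed} implies $\int_{\partial\Omega}q\nu_x\,ds=W\int_{\partial\Omega}\nu_x^2\,ds$. With $p=p(\Lambda)$, we can therefore rewrite \eqref{balance} as
\[
\frac pR\,W\int_{\partial\Omega}\nu_x^2\,ds-\frac12\int_{\partial\Omega}\Bigl(q+\frac pR\Bigr)^2\nu_x\,ds
=V\Lambda\int_\Omega(e^S-1)e^{-xV}dxdy .
\]
At $V=0$ we have $\Omega=B$, $W=0$ and $q=-p/R$. Hence the second integral is $O(V^2)$, while the first tends to $\pi R$ as $V\to0$. Dividing by $V$, passing to the limit and using \eqref{pohozhaev}, we get
\[
\pi p\,\partial_VW(\Lambda,0)=2\pi\Lambda\int_0^R(e^{\Phi_\Lambda}-1)\,r\,dr=\pi(p+\Lambda G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
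Since $W(\Lambda,0)=0$, we have $W=Vc(\Lambda,V)$ with the smooth function
\[
c(\Lambda,V)=\int_0^1(\partial_VW)(\Lambda,tV)\,dt .
\]
By Lemma \ref{lem:balance} and Theorem \ref{thm:radial},
\[
c(\Lambda_*,0)=1,\qquad \partial_\Lambda c(\Lambda_*,0)=\frac{\Lambda_*G'(\Lambda_*)}{p(\Lambda_*)}>0 .
\]
The Implicit Function Theorem gives a smooth positive function $\Lambda(V)$, $|V|<V_0$, with $\Lambda(0)=\Lambda_*$ and $c(\Lambda(V),V)=1$. For these parameters $W=V$, so the solution from Proposition \ref{prop:relaxed} satisfies \eqref{liouville} and \eqref{tw3}. Together with $m=\alpha^{-1}\Lambda(V)e^{S-xV}>0$ it solves \eqref{tw1}--\eqref{tw3} in a domain of area $\pi R^2$. At $V=0$ it is the steady state $\Phi_*$ in $B$.
\end{proof}

The next two remarks are not needed for Theorem \ref{thm:main}. They show that the argument also gives the more detailed statement \cite[Theorem 6.4]{BFR}.

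\begin{rem}\label{rem:beta}\rm
The set $\mathcal E$ contains no values other than those excluded in \cite{BFR}. For $\rho\in X$, let
\[
h=\partial_\rho\tilde S(\Lambda_*,0,0)\rho-\chi\rho\,r\Phi_*'/R
\]
be the variation of $S$ at a fixed point of the plane. Differentiating \eqref{liouville} and $q=\nabla S\cdot\nu$ gives
\[
Lh=0\ \text{ in }B,\qquad h=-\Phi_*'(R)\rho\ \text{ on }\partial B,\qquad K\rho=\partial_rh|_{\partial B}+\Phi_*''(R)\rho .
\]
The variation of $\nu$ does not contribute, since it is orthogonal to $\nabla\Phi_*$. Let $h_l(r)\cos l\varphi$ be the unique solution $h$ for $\rho=\cos l\varphi$. Then $K$ multiplies the $l$-th Fourier coefficient of $\rho$ by $h_l'(R)+\Phi_*''(R)$. Hence \eqref{lin} is injective, and $\beta\notin\mathcal E$, unless $\beta$ is one of the numbers
\[
\beta_l=\frac{R^2}{l^2-1}\bigl(h_l'(R)+\Phi_*''(R)\bigr),\qquad l=2,3,\dots
\]
These are the exceptional values of \cite{BFR}.
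\end{rem}

\begin{rem}\rm
In \cite{BFR} the bifurcation point may be any zero of $G$ at which $G$ changes sign, on a curve of radial states where the second eigenvalue of $L$ is positive. At such a point $\sigma_1\ne0$ by Lemma \ref{lem:barrier}, so $L$ is invertible and the curve is locally parametrized by $\Lambda$. Proposition \ref{prop:relaxed}, Lemma \ref{lem:balance} and Remark \ref{rem:beta} then apply unchanged. Choose $\Lambda_\pm$ arbitrarily close to that point with $\pm G(\Lambda_\pm)>0$. For all small $V$ we have $\pm(c(\Lambda_\pm,V)-1)>0$, so $c(\Lambda,V)=1$ for some $\Lambda$ between $\Lambda_-$ and $\Lambda_+$. Thus traveling waves with $V\ne0$ bifurcate from every such point.
\end{rem}

\section{Conclusions}

The bifurcation of traveling waves in the model of \cite{BFR} follows from the supersolution \eqref{key} and the identity \eqref{balance}. The first shows that, for every cell area, the bifurcation condition has a simple root on the branch of radial states with $\sigma_1>0$. The second shows that this condition expresses the equality, to first order, of the velocities of the myosin profile and of the boundary. Surface tension enters only through the invertibility of \eqref{lin}. As in \cite{BFR}, we make no claim for the exceptional values of $\beta$, where it fails.

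\end{document}
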